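\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[subsection]{}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OOO}{\mathscr O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\muu}{\boldsymbol\mu}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\type}[1]{$\mathrm{#1}$}
\newcommand{\up}[2]{\overset{\substack{\textstyle #2\\ \textstyle |}}{#1}}

\title[Extremal contractions of type (IIA)]{Threefold extremal contractions of type (IIA)\\ with arbitrary central curve}
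\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,C)$ be a threefold extremal curve germ such that some component of $C$ is of type \type{(IIA)}. We determine the dual graph of a general member $H\in|\OOO_X|$ containing $C$, without assuming that $C$ is irreducible or that $H$ is normal. Exactly $59$ graphs occur. It follows that $C$ has at most $3$, $4$, $5$ components in the flipping, divisorial, and $\QQ$-conic bundle case, respectively, and these bounds are sharp. Four of the graphs with irreducible $C$ are missing from the earlier lists.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{extremal curve germ} consists of an analytic threefold $X$ with terminal singularities, considered near a connected reduced complete curve $C$, and a contraction $f:(X,C)\to(Z,o)$ with $f^{-1}(o)_{\rm red}=C$ and $-K_X$ relatively ample. It is a \emph{$\QQ$-conic bundle} if $\dim Z=2$. Otherwise it is \emph{divisorial} or \emph{flipping}, according as $f$ does or does not contract a divisor. Each component of $C$ defines an extremal curve germ of its own, and hence has one of the types of \cite{Mo,KM92,MP08}.

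Such germs are usually classified by a general member $H$ of $|\OOO_X|_C$, the linear system of principal divisors containing $C$. For irreducible $C$ of type \type{(IIA)}, Koll\'ar and Mori treated the flipping case \cite[ch.~7]{KM92}. Mori and Prokhorov treated the other cases, for normal $H$ in \cite{MP16} and for non-normal $H$ in \cite{MP18}. For reducible $C$ they determined which types of components can meet, and they bounded the number of components \cite{MP24}. When all components are of type \type{(IIA)}, their bounds are $4$ for flipping germs and $7$ otherwise. In this paper we find $H$ for every germ having a component of type \type{(IIA)}.

Let $\Delta(H,C)$ be the dual graph of the curves over $C$ on the minimal resolution of the normalization of $H$. A vertex $\bullet$ is a $(-1)$-curve dominating a component of $C$. A vertex $\circ_b$ is an exceptional $(-b)$-curve, and $\circ=\circ_2$. The following \emph{tails} can be attached to a vertex $*$:
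\[
\mathrm T_n:\ *-\bullet-\underbrace{\circ-\cdots-\circ}_{n-1}\qquad
\mathrm U:\ *-\circ-\bullet\qquad
\mathrm V:\ *-\up{\circ}{\circ}-\circ-\bullet\qquad
\mathrm V^*:\ *-\bullet
\]
Their \emph{sizes} are $n,1,2,2$. Attaching $\mathrm V^*$ also changes the vertex $*$ from $\circ_b$ to $\circ_{b-1}$. We use three abbreviations.
\begin{itemize}
\item $[n]$ is any collection of tails $\mathrm T_i$ of total size $n$.
\item $\langle n\rangle$ is any collection of tails $\mathrm U,\mathrm V,\mathrm V^*$ of total size $n$.
\item $\lozenge_r$ is a set of $r$ separate vertices $\circ$. In a graph with a tail $\mathrm V$ or $\mathrm V^*$, the symbol $\lozenge_2$ may instead be an \emph{\type{A_3}-branch}, that is, a chain $\circ-\circ-\circ$ attached by its middle vertex.
\end{itemize}

\begin{theorem}\label{main}
Let $(X,C)$ be an extremal curve germ such that some component of $C$ has a point $P$ of type \type{(IIA)}, and let $H\in|\OOO_X|_C$ be general. Then $\Delta(H,C)$ is one of the following $59$ graphs, and each of them occurs.
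{\allowdisplaybreaks
\begin{gather}
{[n_1]}-\circ_4-\up{\circ}{\circ}-\circ_4-[n_2]\label{g1}\\[6pt]
{[n_1]}-\circ_4-\up{\circ}{\up{\circ}{\bullet}}-\circ_4-[n_2]\label{g2}\\[6pt]
{[2]}-\circ_3-\up{\circ}{\circ_3}-\circ-\circ_4-[n]\label{g3}\\[6pt]
\langle n\rangle-\up{\circ_4}{\lozenge_{4-n}}-\circ-\circ\label{g4}\\[6pt]
\langle n\rangle-\up{\circ_4}{\lozenge_{4-n}}-\circ-\circ-\bullet\label{g5}\\[6pt]
\langle 2\rangle-\circ_3-\up{\circ}{\circ}-\circ_3-\lozenge_2\label{g6}\\[6pt]
\circ-\circ-\up{\circ}{\up{\circ}{\bullet}}-\up{\circ_4}{\up{\circ_3}{\bullet}}-\circ_3-[n]\label{g7}\\[6pt]
\circ_3-\circ-\circ-\up{\circ}{\up{\circ}{\up{\circ}{\bullet}}}-\circ_4-\circ_3-\bullet\label{g8}\\[6pt]
\circ-\circ-\up{\circ}{\up{\circ}{\bullet}}-\circ_4-\up{\circ_3}{\lozenge_2}-\circ-\bullet\label{g9}
\end{gather}}%
The table gives the values of $(n_1,n_2)$ or $n$, the type of $f$, and, for divisorial $f$, the type of $f(H)\ni o$. Here \type{A_0} means a smooth point.
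{\rm\small
\begin{center}
\begin{tabular}{c|c|c|c|c}
No.&flipping&divisorial&$\QQ$-conic bundle&graphs\\\hline
\eqref{g1}&$(1,0),(1,1),$&$(2,2)$: \type{D_4};\ $(3,0)$: \type{A_1};&$(3,2)$&$21$\\
&$(2,0),(2,1)$&$(3,1)$: \type{A_0}&&\\\hline
\eqref{g2}&&$(1,0)$: $\frac15(1,2)$;\ $(1,1)$: \type{A_2};&$(2,2)$&$9$\\
&&$(2,0)$: \type{A_1};\ $(2,1)$: \type{A_0}&&\\\hline
\eqref{g3}&&$0$: \type{A_1};\ $1$: \type{A_0}&$2$&$8$\\\hline
\eqref{g4}&$1$&$2$: \type{D_5}, or \type{D_6} with an \type{A_3}-branch&&$6$\\\hline
\eqref{g5}&&$1$: \type{D_4}&$2$&$6$\\\hline
\eqref{g6}&&&always&$5$\\\hline
\eqref{g7}&&$0$: \type{A_0}&$1$&$2$\\\hline
\eqref{g8}, \eqref{g9}&&&always&$2$
\end{tabular}
\end{center}}
\noindent
The surface $H$ is non-normal if and only if there is a tail $\mathrm V^*$. Apart from $P$, the threefold $X$ has at most one singular point on each component with tail $\mathrm T_2$, $\mathrm T_3$ or $\mathrm V^*$, and no other singular points.
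\end{theorem}

\begin{corollary}
The curve $C$ has at most $3$, $4$, $5$ components if $f$ is flipping, divisorial, a $\QQ$-conic bundle, respectively. Each bound is attained by a germ all of whose components are of type \type{(IIA)}.
\end{corollary}

\begin{corollary}\label{cor-irr}
For irreducible $C$ there are exactly $13$ graphs. Nine are those of \cite{KM92,MP16,MP18}. The other four are the graphs \eqref{g4} and \eqref{g6} with an \type{A_3}-branch.
\end{corollary}

Thus two graphs must be added to each of the main theorems of \cite{MP16} and \cite{MP18}; we refer to the arXiv versions. Example \ref{ex} exhibits one of them and can be checked independently of the rest of the paper.

The proof starts with the weighted blowup of $P$ used in \cite[Appendix]{MP16}. We then flop the $K$-trivial components of $C$, in the spirit of the factorization of Chen and Hacon \cite{CH}. The flop replaces $H$ by a normal surface, and it records $C$ as a finite subscheme $\Sigma$ of the exceptional divisor. The technical Theorem \ref{tech} describes $\Delta(H,C)$ in these terms. It is proved in \S\S\ref{s-xi}--\ref{s-iib}. The type of $f$ is found in \S\ref{s-type}, and existence is proved in \S\ref{s-ex}.

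\section{Notation and the technical theorem}

\begin{de}{\bf Set-up.}\label{setup}
Let $(X,C)$ be as in Theorem \ref{main}. We use the following known facts.

The point $P$ is of type \type{cAx/4} and is the only non-Gorenstein point of $X$. All components of $C$ pass through $P$. At most one of them, denoted by $C_0$, is not of type \type{(IIA)}, and it is of type \type{(II^\vee)} or \type{(IIB)}. See \cite[2.1]{MP16} for irreducible $C$ and \cite[Th.~1.1]{MP24} in general. If $f$ is a $\QQ$-conic bundle, then $Z$ is smooth \cite[I, Th.~1.2; II, Th.~1.3]{MP08}. The germ of $X$ along a connected proper subcurve of $C$ is a birational extremal curve germ \cite[\S2]{MP21}.

Since $R^1f_*\OOO_X=0$, the components of $C$ are smooth rational curves meeting only at $P$. For the vanishing and base point free theorems in the analytic setting we refer to \cite{Na}.
\end{de}

\begin{de}\label{coord}
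Give $y_1,\dots,y_4$ the degrees $1,1,3,2$. Then
\[
(X,P)=\{\alpha=0\}/\muu_4(1,1,3,2),\qquad \alpha=q(y_1,y_2)+\alpha_6+\alpha_{10}+\cdots,
\]
where $q\ne0$ is a quadratic form, $\alpha_d$ has degree $d$, and $y_3^2\in\alpha_6$. By \cite[A.3]{Mo}, the lift of a component $C_i$ to the index-one cover is as follows.
\begin{itemize}
\item[\type{(IIA)}] It is smooth, with a parameter of weight $1$. Here $-K_X\cdot C_i=1/4$.
\item[\type{(IIB)}] It is a cusp with $y_3\sim t^3$, $y_4\sim t^2$, and $y_1,y_2\in(t^5)$. Here $y_4^3\in\alpha_6$ and $-K_X\cdot C_i=1/4$.
\item[\type{(II^\vee)}] It has two smooth branches, on each of which $y_3$ is a parameter. Here $-K_X\cdot C_i=1/2$.
\end{itemize}
Let $\beta\in\mm_o\subset\h^0(\OOO_X)$ be the equation of $H$. At $P$ write $\beta=\beta_4+\beta_8+\cdots$.
\end{de}

\begin{de}\label{ge}
A general member $D\in|-K_X|$ has only Du Val singularities. If there is no \type{(IIB)} component, then $D\cap C=\{P\}$ and $D$ is of type \type{D_{2k+3}} at $P$. If $C_0$ is of type \type{(IIB)}, then $C_0\subset D$, the point $P\in D$ is of type \type{D_5}, and $\Delta(D,C_0)$ is the diagram \type{E_6}. See \cite[Th.~1.3]{MP21} and \cite[\S1]{MP24}.

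The cover of $(D,P)$ is Du Val, so we may assume that $D=\{y_1=0\}/\muu_4$ near $P$ and that $y_2^2\in q$. The tangent direction of a \type{(IIA)} component is a root of $q$. Hence $y_1$ is a parameter on its lift, and the component does not lie in $D$.
\end{de}

\begin{de}\label{blowup}
Let $\sigma:\tilde X\to X$ be the weighted blowup with weights $\frac14(1,1,3,2)$. Its equation is
\[
q+\varepsilon\alpha_6+\varepsilon^2\alpha_{10}+\cdots=0.
\]
The exceptional divisor $\{\varepsilon=0\}$ is
\[
\Pi=\{q=0\}\subset\PP:=\PP(1,1,3,2),\qquad \OOO_\Pi(-\Pi)=\OOO_\Pi(4).
\]
Its reduced components $\{y_2=\rho y_1\}$ are called \emph{planes}. Put
\[
Q=(0{:}0{:}1{:}0),\quad O=(0{:}0{:}0{:}1),\quad L=\{y_1=y_2=0\},\quad \Xi=\{q=\beta_4=0\}.
\]
Outside $Q$ and $O$, the Jacobian ideal of $\tilde X$ cuts out on $\Pi$ the scheme
\[
\Lambda=\{\partial q/\partial y_1=\partial q/\partial y_2=\alpha_6=0\}.
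\]
If $\rk q=1$, then $\Lambda$ is a curve. Since $y_3^2\in\alpha_6$, it is either reduced or twice an irreducible curve.

In a plane, a \emph{line} is a curve $y_4=cy_1^2$. A \emph{conic} is a curve $y_4^2+\lambda y_1y_3+c_1y_1^2y_4+c_2y_1^4=0$ with $\lambda\neq0$. Both pass through $Q$. Put $\deg G=\OOO(1)\cdot G$. Then $L$, a line and a conic have degrees $1/6$, $1/3$ and $2/3$.
\end{de}

\begin{de}\label{sigma}
Let $\Gamma\subset\tilde X$ be the proper transform of a component of type \type{(IIA)} or \type{(IIB)}. By \ref{coord}, $\Pi\cdot\Gamma=1$. The point $p=\Gamma\cap\Pi$ has $y_1\ne0$ in the first case. In the second case it lies on $L\setminus\{Q,O\}$, and we denote it by $p_0$. The transform of a \type{(II^\vee)} component meets $\Pi$ only at $Q$, with intersection number $2/3$.

Let $\Sigma_p\subset(\Pi,p)$ be the common zero scheme of the sections of $\OOO(-\Pi)$ defined near the whole curve $\Gamma$. We will see that its support is $\{p\}$. Put $\Sigma=\bigcup\Sigma_p$. For a reduced curve $G\subset\Pi$, let $n(G)$ be the length of $\Sigma\cap G$.
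\end{de}

\begin{theorem}\label{tech}
The graph $\Delta(H,C)$ is one of those in Theorem \ref{main}, and the cases are distinguished as follows. Here $l,l'$ are lines. The curves $G,G_i$ are conics in the first six rows and have degree $1/2$ in the last three.
{\rm
\begin{center}
\begin{tabular}{c|c|c|c}
No.&$\rk q$&$C_0$&$\Xi$\\\hline
\eqref{g1}&$2$&none&$G_1+G_2$\\
\eqref{g2}&$2$&\type{(II^\vee)}&$G_1+G_2$\\
\eqref{g3}&$2$&none&$l+l'+G$\\
\eqref{g4}&$1$&none&$2G$\\
\eqref{g5}&$1$&\type{(II^\vee)}&$2G$\\
\eqref{g6}&$1$&none&$2l+2l'$\\
\eqref{g7}&$2$&\type{(IIB)}&$2L+G_1+G_2$\\
\eqref{g8}&$2$&\type{(IIB)}&$3L+l+G$\\
\eqref{g9}&$1$&\type{(IIB)}&$2L+2G$
\end{tabular}
\end{center}}
\noindent
Among the first six cases, \eqref{g3} and \eqref{g6} are those in which some line has $n(l)=2$. The length of $\Sigma_{p_0}$ is $2$ in \eqref{g7} and $3$ in \eqref{g8}.

If $\rk q=2$, the tail of a \type{(IIA)} component is $\mathrm T_n$, where $n$ is the length of $\Sigma_p$. If $\rk q=1$, it is $\mathrm U$, $\mathrm V$ or $\mathrm V^*$ according as $\OOO_{\Sigma_p}$ is $\CC[y]/(y^2)$, $\CC[t]/(t^4)$ or $\CC[y,t]/(y^2,t^2)$. There is an \type{A_3}-branch if and only if $\Lambda$ is a non-reduced curve.
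\end{theorem}

In particular, $\Delta(H,C)$ depends only on $\Pi$, $\Lambda$, $\Sigma$ and the type of $C_0$.

\section{Preliminary results}

The first lemma is a variant of \cite[Lemma 3.1.1]{MP16}.

\begin{lemma}\label{beta}
We have $y_2y_3\in\beta$. Moreover, $y_4^2\in\beta$ if and only if there is no \type{(IIB)} component.
\end{lemma}

\begin{proof}
Let $D'$ be obtained from $D$ by contracting the \type{(IIB)} component, if there is one. It is a Du Val point of type \type{D_{2k+3}} or \type{E_6}, so its equation in $\CC^3$ has the form $w^2+(\text{order}\ge3)=0$.

We claim that $\mm_o$ and $w$ generate the maximal ideal of $D'$. If $f$ is birational, then $R^1f_*\omega_X=0$, so $\OOO_Z\to\OOO_{D'}$ is surjective. Otherwise $D'\to Z$ is flat of degree $2$. Then the two coordinates of $Z$ cut out a scheme of length $2$ on $D'$, so in $\CC^3$ they define a smooth curve not tangent to $\{w=0\}$. The claim follows.

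Without \type{(IIB)}, the maximal ideal of $D$ is minimally generated by $y_4^2$, $y_2y_3$ and $w=y_2^2y_4$, and we are done. With \type{(IIB)}, consider the order along the trivalent curve of \type{D_5\subset E_6}. It equals $3$ for a general function on $D'$ and $6$ for $w$. Hence it equals $3$ for $\beta$. At $P$ this order is given by the weights $(3/2,3/2,1)$ of $(y_2,y_3,y_4)$. The only non-constant invariant monomials of weight at most $3$ are $y_4^2$ and $y_2y_3$. So $y_4^2\notin\beta$ and $y_2y_3\in\beta$.
\end{proof}

\begin{de}\label{contr}
The variety $\tilde X$ is smooth at the generic points of $\Pi$, hence normal. We have $K_{\tilde X}=\sigma^*K_X+\frac14\Pi$ and $\tilde D=\sigma^*D-\frac14\Pi$. Since $(X,D)$ is plt, $\tilde X$ is klt.

The divisor $-K_{\tilde X}=\tilde D$ restricts to $\OOO(1)$ on $\Pi$. It has degree $0$ on the curves $\Gamma$ and degree $1/3$ on a \type{(II^\vee)} component. By the base point free theorem it defines a small contraction $g:\tilde X\to\bar X$ over $Z$, which contracts exactly the curves $\Gamma$.

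Along $\Gamma$ the variety $\tilde X$ has at worst cDV singularities. This needs checking only at $p$, and only when $\Pi$ is singular there. At $p_0$ we have $d\alpha_6\ne0$, so the point is of type \type{cA}. Otherwise $q=y^2$ for a linear form $y$, and $y_1(p)\ne0$. The section $y_4=\text{const}$ is then $y^2+\varepsilon\phi=0$, where $\phi$ has order at most $2$ in $y_3$. This is a possibly non-isolated singularity of type \type{A} or \type{D}, so a general section is Du Val.
\end{de}

\begin{lemma}\label{van}
The curves $\Gamma$ are pairwise disjoint, and $R^1g_*\OOO(-\Pi)=0$.
\end{lemma}

\begin{proof}
Let $F\subset\tilde X$ be a subscheme supported on the union of these curves. The map $\mm_P=\sigma_*\OOO(-\Pi)\to\sigma_*\OOO_F(-\Pi)$ is surjective outside $P$. We have $\h^1(X,\mm_P)=0$, and $\h^2$ of any coherent sheaf on $X$ vanishes. Hence $\h^1(\OOO_F(-\Pi))=0$. The second assertion follows by formal functions. If two of the curves met, their union $F$ would have $\chi(\OOO_F(-\Pi))<0$.
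\end{proof}

The next statement is the familiar determinantal form of a flop of length one (cf.\ \cite{CM}). We prove it because $\tilde X$ may have non-isolated singularities.

\begin{proposition}\label{model}
The germ $Y=(\tilde X,\Gamma)$ is given in $\CC^4\times\PP^1_{\xi:\eta}$ by
\begin{equation}\label{Y}
\xi a_1=\eta b_1,\qquad \xi a_2=\eta b_2,
\end{equation}
where $a_i,b_i$ are functions on $\CC^4$ whose only common zero is the origin, and $\Pi=\{\eta=0\}$. Thus $\Pi\simeq\{a_1=a_2=0\}\subset\CC^4$, and $\Sigma_p$ is given on $\Pi$ by $b_1=b_2=0$.
\end{proposition}

\begin{proof}
The germ $\bar Y=g(Y)$ is Gorenstein and canonical. By \ref{contr}, no crepant divisor has center $g(\Gamma)$. So $\bar Y$ is a cDV point in $\CC^4$ by \cite[Th.~5.34]{KM98}.

Put $\OOO(1)=\OOO_Y(\Pi)$. Let $\eta$ be the equation of $\Pi$, and let $\xi$ be that of a surface transversal to $\Gamma$ at another point. By Lemma \ref{van}, $R^1g_*\OOO(k)=0$ for $k\ge-1$. The Koszul sequences of $\xi,\eta$ then show that $\xi,\eta$ generate the algebra $\bigoplus_{k\ge0}g_*\OOO(k)$. Hence $Y\subset\bar Y\times\PP^1$.

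The quotient $\OOO_{\bar Y}/g_*\OOO(-1)=\OOO_\Pi$ is Cohen--Macaulay. So $g_*\OOO(-1)$ and its dual $g_*\OOO(1)$ are maximal Cohen--Macaulay modules on $\bar Y$. Therefore, over $\CC^4$, the relations between the two generators $\xi,\eta$ of $g_*\OOO(1)$ form a free module of rank $2$. Write a basis as \eqref{Y}. The entries vanish simultaneously exactly where $g_*\OOO(1)$ needs two generators, that is, at the origin.

The subscheme \eqref{Y} coincides with $Y$ outside the curve $0\times\PP^1$. It is thus a complete intersection, hence integral, hence equal to $Y$. Finally, the sections of $\OOO(-\Pi)$ are generated by $a_i/\eta=b_i/\xi$.
\end{proof}

\begin{de}\label{singPi}
Suppose that $\Pi$ is singular at $p$. After row operations, $a:=a_1$ is a coordinate on $\CC^4$ and $a_2$ does not depend on $a$. Identify $\{a=0\}$ with $(\PP,p)$ so that $a_2=q$. Then $\tilde X$ is given near $p$ by
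\begin{equation}\label{local}
a=\eta b_1,\qquad q=\eta b_2 .
\end{equation}
Comparing Jacobian ideals, we see that $\Lambda$ is defined by $b_2$ and the partial derivatives of $q$.
\end{de}

\begin{de}\label{hh}
On $Y$ write $\beta=h_1a_1+h_2a_2$. Then, up to a unit, $\beta_4=h_1b_1+h_2b_2$ on $\Pi$. If $\beta_4\notin\mm_{\Pi,p}^2$, then $h_1$ or $h_2$ is a unit. In that case $\beta_4$ is one of two generators of the ideal of the finite scheme $\Sigma_p$.

It follows that $\beta_4$ does not vanish on any plane. This is clear if $y_4^2\in\beta$. Otherwise apply the previous paragraph at $p_0$, using $y_2y_3\in\beta$. Hence $\Xi$ is a curve, $\sigma^*H=\tilde H+\Pi$, and $\Xi=\Pi|_{\tilde H}$.
\end{de}

\begin{de}{\bf The flop.}
Let $X^+$ be obtained from $\tilde X$ by replacing each $Y$ with
\[
Y^+=\{\kappa_2a_1=\kappa_1a_2,\ \ \kappa_2b_1=\kappa_1b_2\}\subset\CC^4\times\PP^1_{\kappa_1:\kappa_2}.
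\]
It is small over $\bar Y$, with exceptional curve $\Gamma^+$. The transforms of $\Pi$ and $\tilde H$ are
\[
\Pi^+=\{a_1=a_2=0\},\qquad H^+=\{h_1\kappa_1+h_2\kappa_2=0\},
\]
and $H^+\sim-\Pi^+$. The surface $H^+$ is reduced and Cohen--Macaulay. At this stage it may be non-normal and may contain some of the $\Gamma^+$. Put $\Xi^+=\Pi^+|_{H^+}$. We keep the names of curves when passing to their transforms.

Near $\Gamma^+$ the sheaf $\OOO(-\Pi^+)$ is generated by $a_1,a_2$. Hence, for a component $G$ of $\Xi$ which is smooth along $\Sigma$,
\begin{equation}\label{num}
\Xi^+\cdot G=n(G)-4\deg G,\qquad K_{H^+}\cdot G=3\deg G-n(G).
\end{equation}
If $\Gamma^+\subset H^+$, then $K_{H^+}\cdot\Gamma^+=1$.
\end{de}

\begin{lemma}\label{coh}
We have $\h^1(\OOO_{H^+})=0$, and every function on $H^+$ comes from a function on $X$.
\end{lemma}

\begin{proof}
Both statements hold for $H$, because $R^if_*\OOO_X=0$ for $i>0$. The curve $\Xi$ is a complete intersection with $\omega_\Xi=\OOO(-1)$. So for $k\geq0$ we have $\h^1(\OOO_\Xi(k))=0$, and all sections of $\OOO_\Xi(k)$ are given by forms. Hence $\sigma_*\OOO_{\tilde H}=\OOO_H$ and $R^1\sigma_*\OOO_{\tilde H}=0$.

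On $Y$ and on $Y^+$ the sheaves $\OOO(k)$, $k\ge-1$, have no higher direct images on $\bar Y$. The ideal sheaves of $\tilde H$ and $H^+$ are $\OOO(1)$ and $\OOO(-1)$. So $\OOO_{\tilde H}$ and $\OOO_{H^+}$ both have direct image $\OOO_{g(\tilde H)}$ and no higher direct images.
\end{proof}

\begin{lemma}\label{tails}
Assume that $\beta_4\notin\mm_{\Pi,p}^2$. Then $\Gamma^+\not\subset H^+$, $\Xi^+\simeq\Xi$ near $p$, and $\tilde H$ is the blowup of $H^+$ along $\Sigma_p$. Furthermore:
\begin{enumerate}
\item $H^+$ is smooth at $p$ if $\Xi$ is smooth there, or if $h_1(0)\ne0$ in the coordinates of \ref{singPi}.
\item Suppose that $H^+$ is smooth at $p$ and that $\Xi=rG$ near $p$, with $G$ smooth. Let $n$ be the length of $\Sigma_p\cap G$. Then the blowup attaches the following graph to $G$.
\end{enumerate}
{\rm
\begin{center}
\begin{tabular}{c|c|c|c}
$(r,n)$&ideal of $\Sigma_p$&graph&decrease of $G^2$\\\hline
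$(1,n)$&$(y,t^n)$&$\mathrm T_n$&$n$\\
$(r,1)$&$(y^r,t)$&$r-1$ vertices $\circ$ in a chain, then $\bullet$&$1$\\
$(2,2)$&$(y^2,t^2+y)$&$\mathrm V$&$2$\\
$(2,2)$&$(y^2,t^2)$&$\mathrm V^*$&$1$
\end{tabular}
\end{center}}
\noindent
Among these blowups only the last is non-normal.
\end{lemma}

\begin{proof}
By \ref{hh} we can change the rows of \eqref{Y} so that $\beta=a_1$. Then $H^+\simeq\{a_1=b_1=0\}\subset\CC^4$. On this surface $\Xi^+=\{a_2=0\}$, and $\tilde H$ is the blowup of the ideal $(a_2,b_2)$.

A surface is smooth along a smooth Cartier divisor. If $h_1(0)\ne0$ in \ref{singPi}, then the equations $\sum h_ia_i$ and $\sum h_ib_i$ of $H^+$ have independent differentials. This proves (i).

For (ii), let $G=\{y=0\}$. Then $\Sigma_p=\{y^r=b=0\}$, where $b|_G$ has order $n$, and a change of coordinates gives the listed ideals. The first three are curvilinear. They are resolved by successive blowups along the smooth curves $y=0$, $t=0$ and $t^2+y=0$, respectively. The normalized blowup of $(y^2,t^2)$ is the blowup of the origin.
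\end{proof}

\begin{de}\label{Q}
In the chart $y_3=1$ we can eliminate $\varepsilon$ using $\alpha$, and then $y_2$ using $\beta$. So $(\tilde H,Q)=\CC^2_{y_1,y_4}/\muu_3(1,2)$ is an \type{A_2}-point. In particular, $H^+$ is generically smooth along every curve through $Q$.

Let $\pi:H'\to H^+$ be the minimal resolution of $Q$, with exceptional curves $M$ and $M'$. A curve $y_1=cy_4^2+\cdots$ meets $M$ transversally at the point $c$, and its pull-back contains $\frac23M+\frac13M'$. This applies to conics and to $\{y_1=0\}$. A line $y_4=cy_1^2$ meets $M'$ transversally at the point $c$, and its pull-back contains $\frac13M+\frac23M'$.

Let $S$ be the minimal resolution of the normalization of $H'$. The curves on $S$ over $o$ form a connected negative semidefinite configuration. Every proper part of it is negative definite.
\end{de}

\begin{lemma}\label{surf}
\begin{enumerate}
\item A line bundle on $H'$ of non-negative degree on all curves over $o$ is generated by global sections.
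\item Let $G\subset H'$ be the transform of a curve over $o$ passing through $Q$. Then $K_{H'}\cdot G\ge-1$. If equality holds, then $G$ is a $(-1)$-curve in the smooth locus of $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Artin's classical argument. By Lemma \ref{coh}, line bundles on the germ $H'$ are determined by their degrees. So our bundle is represented by a sum of Cartier divisors, each meeting one curve transversally at an arbitrary general point.

(ii) The pull-back of $K_{H'}$ equals $K_S$ plus an effective divisor. The support of this divisor is the preimage of the points of $H'$ that are neither smooth nor Du Val. Since $G^2<0$ on $S$, we get $K_{H'}\cdot G\ge K_S\cdot G\ge-1$. In case of equality, $G$ is a $(-1)$-curve on $S$, and $H'$ has at worst Du Val points on $G$. Such a point would give a chain with self-intersections $-2,-1,-2$ containing only one of $M,M'$. This chain is not negative definite.
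\end{proof}

\section{The curve $\Xi$ when there is no (IIB) component}\label{s-xi}

\begin{de}\label{theta}
In \S\S\ref{s-xi}--\ref{s-rk1} we assume that there is no \type{(IIB)} component. Let $y_3\,m(y_1,y_2)$ be the part of $\beta_4$ involving $y_3$. By Lemma \ref{beta}, $m\ne0$ and $y_4^2\in\beta_4$. So $\beta_4$ cuts a conic on each plane where $m\not\equiv0$. On a plane where $m\equiv0$ it cuts two lines, possibly equal. There is at most one plane of the second kind.

Put $\tau=1$ if $\Xi$ contains no line. Otherwise put $\tau=2$ if $\rk q=2$, and $\tau=3$ if $\rk q=1$. The curve $B=\tilde D\cap\tilde H$ meets $\Xi$ only at $Q$, and $K_{H^+}=-B-\Xi^+$. Let $B',\Xi'$ be the proper transforms on $H'$. By \ref{Q},
\begin{equation}\label{eq-theta}
\pi^*\Xi^+=\Xi'+\tfrac43M+(\tau-\tfrac13)M',\qquad
\Theta:=-K_{H'}-B'=\Xi'+2M+\tau M'.
\end{equation}
Near $M\cup M'$, the divisor $B'+\Theta$ is defined by the function $y_1y_3$ on $X$.

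We will use the following parity condition.
\begin{quote}
$(*)$ If an effective cycle $F$ on $S$ over $o$ has non-negative intersection with each of its components, then its coefficient at $M$ is even.
\end{quote}
Indeed, such an $F\neq0$ is a multiple of the fiber of a $\PP^1$-fibration, and its coefficient at $M$ is $B'\cdot F=-K_S\cdot F$.
\end{de}

\begin{lemma}\label{dual}
If $C_0$ is of type \type{(II^\vee)}, then $\Xi$ contains no line. On $H'$, the curve $C_0$ is a $(-1)$-curve in the smooth locus. It meets $M'$ transversally at one point and meets no other curve over $o$.
\end{lemma}

\begin{proof}
We have $\pi^*\Xi^+\cdot C_0=2/3$ and $K_{H'}\cdot C_0=-1/3-2/3=-1$. The curve $C_0$ meets $M\cup M'$. Now use \eqref{eq-theta} and Lemma \ref{surf}(ii).
\end{proof}

\begin{lemma}\label{lines}
If $\Xi$ contains a line, then it contains two distinct lines $l,l'$, with $n(l)=2$ and $n(l')=0$. The curve $l$ is a $(-1)$-curve in the smooth locus of $H'$.
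\end{lemma}

\begin{proof}
By \eqref{num}, $K_{H'}$ has degree $1-n(l)$ on a line $l$ and degree $2-n(G)$ on a conic $G$. Lemma \ref{surf}(ii) gives $n(l)\le2$ and $n(G)\le3$.

Suppose that every line of $\Xi$ has $n(l)\le1$. If there is a conic $G$ with $n(G)=3$, put $F=\Theta+G$; otherwise put $F=\Theta$. Then $F$ is Cartier and $-F$ is nef, since $\Theta\cdot M=-1$ and there is no \type{(II^\vee)} component. By Lemmas \ref{coh} and \ref{surf}(i), some $\phi\in\mm_o$ generates $\OOO(-F)$ at the point $l\cap M'$. Write $\phi_4|_l=\lambda y_1y_3+cy_1^4$. The value of $\phi/y_1y_3$ at that point is $\lambda$, so $\lambda\neq0$. As $\beta$ is general, its restriction to the plane of $l$ also contains $y_1y_3$. This contradicts $m\equiv0$.

So some line has $n(l)=2$, and it is a $(-1)$-curve in the smooth locus of $H'$. Suppose that the two lines coincide. The coefficients of $l$ and $M'$ in $\Theta$ are then $(2,2)$ or $(4,3)$. Since $\Theta\cdot l=1$, the curve $l$ meets another component of $\Theta$, which can only be some $\Gamma^+$. The surface $H'$ is smooth at the intersection point, so on $S$ we have $K_S\cdot\Gamma^+\le1$ and $(\Gamma^+)^2\ge-3$. Then $\Gamma^++3l+2M'+M$ contradicts $(*)$.

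Finally, if $n(l')\ge1$, then $l'^2\ge-2$ on $S$, and $l'+2l+2M'+M$ contradicts $(*)$.
\end{proof}

Thus $\beta_4$ has non-zero differential on the planes at every point of $\Xi\setminus\{Q\}$. Lemma \ref{tails} applies at all points of $\Sigma$. Hence $H^+$ contains no $\Gamma^+$, and it is normal.

\section{Case $\rk q=2$}

\begin{de}
Here $\Xi\setminus\{Q\}$ is smooth. So $H'$ is smooth and all tails are of the form $\mathrm T_i$. By \eqref{num}, a conic has self-intersection $n(G)-4$ on $H'$, and a line has self-intersection $n(l)-3$.

Let $\Xi=G_1+G_2$ with $n_i=n(G_i)$ and $3\ge n_1\ge n_2$. Then $n_1\ge1$, because $\Sigma\ne\varnothing$. Semidefiniteness means that
\[
\frac1{4-n_1}+\frac1{4-n_2}\le
\begin{cases}3/2&\text{if there is no \type{(II^\vee)} component,}\\ 1&\text{if there is one.}\end{cases}
\]
This gives \eqref{g1} and \eqref{g2} with the listed parameters.

Let $\Xi=l+l'+G$. After contracting $l,M',M,l'$ in this order, the image of $G$ has self-intersection $n(G)-2$. So $n(G)\le2$, and we get \eqref{g3}.
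\end{de}

\section{Case $\rk q=1$}\label{s-rk1}

Write $q=y^2$. The next two lemmas remain valid when there is a \type{(IIB)} component; in that case $\Lambda$ is reduced, since $y_4^3\in\alpha_6$.

\begin{lemma}\label{A3}
Suppose that $\Lambda=2\Lambda_0$ and that $\Sigma\cap\Pi_{\rm red}$ has length at most $2$. Then this scheme has length $2$ and is supported at one point. At a general point of $\Lambda_0$, the singularity of $\tilde X$ is of transversal type \type{A_3}.
\end{lemma}

\begin{proof}
Take $p\in\Sigma$ and use \eqref{local}. In suitable coordinates $a,y,s,t$ we have $\Lambda_0=\{y=s=0\}$ and
\[
b_2=s^2+y\phi+a\psi .
\]
The length of $\Sigma_p\cap\Pi_{\rm red}$ is twice the order of $b_1|_{\Lambda_0}$. So this order is $1$, and the first assertion follows.

Along $\Lambda_0$, the quadratic part of the equation of $\tilde X$ is $y^2-\phi\,y\eta-\psi b_1\eta^2$, with discriminant $\phi^2+4\psi b_1$. If $\phi(p)=\psi(p)=0$, then $a_2$ and $b_2$ have no linear terms, and $Y$ is singular along $\Gamma$. This is impossible. Hence the discriminant either is non-zero at $p$ or has a simple zero there. So at a general point of $\Lambda_0$ the quadratic part has rank $2$. Together with the term $\eta s^2$, it gives type \type{A_3}.
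\end{proof}

\begin{lemma}\label{double}
Let $G\ne L$ be a component of multiplicity $2$ of $\Xi$. Suppose that $|-\Pi^+|$ has no base points on $G\setminus\{Q,O\}$. Then $H^+$ is smooth at the points of $\Sigma\cap G$. Put $r=6\deg G-n(G)$. On $G\setminus\{Q,O\}$, the singularities of $H^+$ are as follows.
\begin{enumerate}
\item If $\Lambda$ is reduced, they are $r$ points of type \type{A_1}.
\item In the situation of Lemma \ref{A3}, they are $r/2$ points of type \type{A_3}, and $G$ meets the middle curve of each.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\Sigma\cap G$, and use the coordinates of \ref{singPi}. The condition $h_1(0)=0$ says that $H^+$ passes through the fixed point $\kappa_2=0$ of $\Gamma^+$. As $H$ is general, this would be a base point. So $h_1(0)\ne0$, and $H^+$ is smooth at $p$. Since $h_1b_1+h_2b_2$ vanishes on $G$, the length of $\Sigma_p\cap G$ is the order of $b_2|_G$, that is, $(\Lambda\cdot G)_p$.

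Hence $\Lambda\cdot G$ has degree $r$ outside $\Sigma$. There $H^+=\tilde H$ has the equation $y^2+\varepsilon(\alpha_6+\cdots)=0$, so it is singular exactly on $\Lambda\cap G$. By Bertini's theorem, $G$ meets $\Lambda_{\rm red}$ at these points transversally, and they are general points of $\Lambda_{\rm red}$. The local equation is therefore $y^2=\varepsilon s$ in case (i). In case (ii) it has leading part $y^2=\varepsilon(s^2+c\varepsilon)$ with $c\ne0$. In both cases $G=\{y=\varepsilon=0\}$, and the lemma follows.
\end{proof}

By Lemmas \ref{coh} and \ref{surf}(i), the hypothesis on base points holds whenever there is an effective Cartier divisor $F$ on $H'$, supported over $o$, such that $-F$ is nef and $F=\Xi^+$ near $G\setminus\{Q,O\}$.

\begin{de}{\bf Subcase $\Xi=2G$.}
On $H^+$ we have $G^2=n(G)/2-4/3\le0$ by \eqref{num}. So $n(G)$ is $1$ or $2$. Take $F=\Theta$ if there is no \type{(II^\vee)} component, and $F=\Theta+M'+2C_0$ otherwise. Then $F\cdot G=n(G)-2$, and $F$ is non-positive on $M$, $M'$ and $C_0$. So Lemma \ref{double} applies with $r=4-n(G)$. By \eqref{num}, $G^2=n(G)-4$ on $S$. Lemma \ref{tails} now gives \eqref{g4} and \eqref{g5}.
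\end{de}

\begin{de}{\bf Subcase $\Xi=2l+2l'$.}
The divisor $F=\Theta+2l+M'$ is numerically trivial. So Lemma \ref{double} applies to $l'$ with $r=2$, and $l'^2=-3$ on $S$. The surface $H'$ is smooth along $l$ by Lemma \ref{lines}. We get \eqref{g6}.

In both subcases, Lemma \ref{A3} shows that an \type{A_3}-branch appears only together with a tail $\mathrm V$ or $\mathrm V^*$.
\end{de}

\section{Case of a component of type (IIB)}\label{s-iib}

\begin{de}
By Lemma \ref{beta}, $\beta_4=y_3m+y_4m_2+m_4$, where $m\ne0$, $m_2$, $m_4$ are forms in $y_1,y_2$. On a plane where $m\not\equiv0$, the form $\beta_4$ cuts out $L+G$. Here $G$ is a smooth curve of degree $1/2$, meeting $L$ only at $O$. On a plane where $m\equiv0$ we have $\beta_4=y_1^2(c_1y_4+c_2y_1^2)$.

At $p_0$ we have $\beta_4\notin\mm_{\Pi,p_0}^2$ and $\beta_4|_L=0$. By \ref{singPi}, $b_2|_L$ has a simple zero there, as $\alpha_6|_L$ does. Hence $h_1(0)\ne0$. So $H^+$ is smooth at $p_0$, $n(L)=1$, and $K_{H^+}\cdot L=-1/2$. It follows that $L$ is a $(-1)$-curve on $S$. By \ref{Q} it meets $M$.
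\end{de}

\begin{lemma}
The point $O\in H^+$ is of type $\frac14(1,1)$. If $m\equiv0$ on a plane, then $c_1\ne0$.
\end{lemma}

\begin{proof}
Since $y_4^3\in\alpha_6$, we have $(\tilde X,O)=\CC^3_{y_1,y_2,y_3}/\muu_2(1,1,1)$. The equation of $\tilde H$ has quadratic part $y_3m+m_2+cq$ for some $c\in\CC$. The singularity is isolated, because $\tilde H$ is generically smooth along $L$ and along the curves $G$.

If the quadratic part has rank $2$, then $O$ is of the form $\{z_1z_2=z_3^{2k}\}/\muu_2$ with $k\ge2$. Its graph is $\circ_3-\circ-\cdots-\circ-\circ_3$. The curves $M',M,L$ and the curve of this chain meeting $L$ then form a proper part which is not negative definite. So the rank is $3$, which gives both assertions.
\end{proof}

\begin{de}
Now $\beta_4$ has non-zero differential on the planes along $\Xi\setminus L$, so Lemma \ref{tails} applies at all points of $\Sigma$. The surface $H^+$ is smooth along $L\setminus\{Q,O\}$. Let $N$ be the $(-4)$-curve over $O$. The curves $L$ and $G$ meet $N$ transversally at distinct points. Contracting $L,M,M'$ turns $N$ into a $(-1)$-curve. Recall that $\Sigma$ has a point outside $L$. There are four possibilities for $\Xi$.

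\emph{Subcase $\Xi=2L+G_1+G_2$.} By \eqref{num}, $G_i^2=n(G_i)-3$ on $S$. Semidefiniteness gives $\sum1/(3-n(G_i))\le1$. So $n(G_i)\le1$, and we get \eqref{g7}.

\emph{Subcase $\Xi=3L+l+G$.} After contracting $L,M,M'$, the curves $l$ and $G$ meet $N$. Their self-intersections are $n(l)-2$ and $n(G)-3$. Hence $n(l)=0$ and $n(G)=1$, and we get \eqref{g8}.

\emph{Subcase $\Xi=2L+2G$.} Resolve only $Q$ and $O$. The pull-back of $\Xi^+$ contains $N$ with coefficient $1$, so \eqref{num} gives $G^2=(n(G)-3)/2$. After contracting $L,M,M',N$ we have $G^2=(n(G)-1)/2$ and $K\cdot G=-n(G)$. Therefore $n(G)=1$, and $2G$ is a fiber of a $\PP^1$-fibration. The corresponding fiber on $H'$ equals $\Xi^+$ near $G\setminus\{O\}$. So Lemma \ref{double} applies with $r=2$, and we get \eqref{g9}.

\emph{Subcase $\Xi=4L+2l$.} On $H'$, formula \eqref{num} gives $l^2=n(l)/2-2$. After resolving $O$ and contracting $L,M,M',N$, we get $l^2=n(l)/2>0$. So this subcase does not occur.
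\end{de}

\begin{de}
This proves Theorem \ref{tech}. For the criterion separating \eqref{g3} and \eqref{g6} from the other cases, note that a conic meets a line of its plane in one reduced point outside $Q$.

The normality criterion in Theorem \ref{main} follows from Lemma \ref{tails}. The threefold $X$ is smooth wherever $H$ is smooth, so its singular points remain to be counted only on a tail $\mathrm V^*$. Along such a $\Gamma$, the equations \eqref{Y} have linear parts $\xi\,da-\eta\,db_1$ and $-\eta\,db_2$. After a row operation $da$ and $db_1$ are independent, because $H^+$ is smooth at $p$. Also $db_2\neq0$, because $Y$ is generically smooth along $\Gamma$. Hence $Y$ has at most one singular point on $\Gamma$ with $\eta\ne0$.
\end{de}

\section{The type of the contraction}\label{s-type}

\begin{de}
Contract $(-1)$-curves successively in $\Delta(H,C)$. We reach a $0$-curve exactly in the cases listed as $\QQ$-conic bundles. In the other cases $f$ is birational. The surface $f(H)$ is then normal by Lemma \ref{coh}, and the same process gives its minimal resolution. If $f(H)$ is smooth or Du Val, then $Z$ is Gorenstein, so $f$ cannot be flipping. Two lemmas cover the remaining cases.
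\end{de}

\begin{lemma}
In case \eqref{g2} with $(n_1,n_2)=(1,0)$, the contraction is divisorial.
\end{lemma}

\begin{proof}
Work on the germ $(X,C_0)$. On the resolution of the rational singularity $(H,P)$, the pull-backs of $K_H$ and $C_0$ are
\[
K+M+\tfrac12M'+\tfrac34(G_1+G_2),\qquad C_0+\tfrac12M+\tfrac34M'+\tfrac18(G_1+G_2).
\]
Hence $K_H+2C_0$ is Cartier, and $(2C_0-K_H)\cdot C_0=0$. So $\OOO_H(2C_0)$ is the restriction of $\OOO_X(E)$, where $E$ is a Weil divisor with $K_X+E$ Cartier and $E-K_X$ nef. By vanishing, the section defining $2C_0$ extends to $X$. Its zero divisor meets $H$ in a compact curve, so it is contracted by $f$.
\end{proof}

\begin{lemma}
In case \eqref{g1} with $n_1\le2$ and $n_1+n_2\le3$, and in case \eqref{g4} with $n=1$, the contraction is flipping.
\end{lemma}

\begin{proof}
Put $A=M+M'+G_1$ if $n_1=2$, and $A=M+M'$ otherwise. Both $K_{H'}$ and $K_{H'}-A$ are nef. So for $i=0,1$ there is a function on $H$ which generates $\OOO(-B'-\Theta-iA)$ at $B'\cap M$. It vanishes on $D\cap H$. Since $R^1f_*\omega_X=0$, it extends to a section of $\omega_X=\OOO(-D)$. Near $P$ write this section as $y_1s_i$. Then $s_i/y_3$ has order $i$ on $B'$.

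The module $\omega_X|_D$ of semi-invariants of weight $3$ is generated by $y_3$ and $y_2y_4$. On $B'$, the ratio $y_2y_4/y_3$ has order $1$, while all elements of $\mm_P$ have order at least $2$. By Nakayama's lemma, $s_0$ and $s_1$ generate $\omega_X|_D$.

An exceptional divisor of $f$ would meet $D$ in a curve through $P$. All sections of $\omega_X$ would vanish on this curve, a contradiction.
\end{proof}

\section{Existence}\label{s-ex}

\begin{de}
Deleting a component of $C$ leaves $\Pi$ and $\Lambda$ unchanged. It removes either one point of $\Sigma$ or the \type{(II^\vee)} component. Every birational graph of Theorem \ref{main} can be completed to a $\QQ$-conic bundle graph by adding components with tails of size $1$ and, in case \eqref{g4}, a \type{(II^\vee)} component. By \ref{setup} and Theorem \ref{tech}, it therefore suffices to construct the $\QQ$-conic bundles. We find all of them inside del Pezzo fibrations of degree $1$.
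\end{de}

\begin{de}{\bf Construction.}
Take
\[
\beta_4=\begin{cases}y_2y_3+y_4(y_4-y_1^2)&\text{for \eqref{g1}--\eqref{g6},}\\ y_2y_3+y_1^2y_4&\text{for \eqref{g7}--\eqref{g9},}\end{cases}
\]
and
\[
q=\begin{cases}
y_2^2-y_1^2&\text{for \eqref{g1}, \eqref{g2}, \eqref{g7},}\\
y_2(y_2-y_1)&\text{for \eqref{g3}, \eqref{g8},}\\
(y_2-y_1)^2&\text{for \eqref{g5}, \eqref{g9},}\\
y_2^2&\text{for \eqref{g6}.}
\end{cases}
\]
Then $\Xi$ has the shape required by Theorem \ref{tech}, and the surface $\{\beta_4=0\}\subset\PP$ is smooth outside $Q$ and $O$.

Suppose that the graph has no \type{A_3}-branch. Choose a Cartier divisor $\Sigma$ on $\Xi\setminus\{Q,O\}$ with the local ideals prescribed by Lemma \ref{tails}. We have $n(G)\le6\deg G$ for every component $G$. Choose a Cartier divisor $\Sigma'$, of degree $1$ on $\Xi_{\rm red}$ at each of some further general points, so that $\Sigma+\Sigma'$ has the same degrees as $\OOO_\Xi(6)$. Since $\h^1(\OOO_\Xi)=0$, it is cut out by a form $\alpha_6$. This form contains $y_3^2$, and also $y_4^3$ if $O\in\Xi$. If $\rk q=1$, then $\Sigma'\ne0$, so $\Lambda$ is reduced.

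Suppose that the graph has an \type{A_3}-branch, and write $q=y^2$. Take $\alpha_6=y_3^2+yy_1^5$ for the tail $\mathrm V$, and $\alpha_6=y_3^2+yy_1^3y_4$ for the tail $\mathrm V^*$. The divisor of $\alpha_6$ on $\Xi$ is supported at two points. Let $\Sigma$ be its part at $y_4=0$, and $\Sigma'$ its part at $y_4=y_1^2$.

In all cases $\alpha_6$ has non-zero differential on $\{\beta_4=0\}$ at the points of $\Sigma'$. For a general form $\gamma(y_1,\dots,y_4)$ of degree $6$, put
\begin{equation}\label{family}
\mathcal X=\{xu=\beta_4,\quad xq+\alpha_6+u\gamma=0\}\subset\PP(1,1,3,2,4)_{y_1,\dots,y_4,x}\times\CC_u .
\end{equation}
Then $-K_{\mathcal X}=\OOO(1)$. Let $P$ be the point $y_1=\dots=y_4=u=0$, and let $H=\{u=0\}$. For each $p\in\Sigma+\Sigma'$, the surface $H$ contains the curve $C_p$ joining $p$ to $P$. Let $C$ be the union of the $C_p$ with $p\in\Sigma$. In cases \eqref{g2} and \eqref{g5}, add the curve $C_0=H\cap\{y_2=y_4=0\}$. Let $X$ be the germ of $\mathcal X$ along $C$.
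\end{de}

\begin{proposition}
The germ $(X,C)$ is a $\QQ$-conic bundle germ with the prescribed graph.
\end{proposition}

\begin{proof}
\emph{Singularities.} By Bertini's theorem, $X$ is smooth outside $H$. The surface $H\setminus\{P\}$ is smooth off the curves $C_p$, and it is generically smooth along $C_p$ for $p\in\Sigma'$. So the germ $H$ is smooth outside $C$.

Along $C_p\setminus\{P\}$, take $\beta_4$ as a local coordinate on $\PP$ and eliminate it by the first equation of \eqref{family}. In the second equation, the coefficient of $u$ along $C_p$ is a polynomial in $x$ with general constant term $\gamma(p)$. Its roots are simple. So $X$ is smooth along $C_p\setminus\{P\}$ except for finitely many \type{cA} points. At $P$ we have $\alpha=q+\alpha_6+\beta_4\gamma$, an isolated singularity of type \type{cAx/4}. Thus $X$ is terminal \cite[\S6]{Re}.

\emph{The surface $H$.} Along the transform of $C_p$, the blowup $\tilde X$ has the form \eqref{Y} with
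\[
(\xi:\eta)=(x:1),\qquad (a_1,b_1)=(u,\beta_4),\qquad (a_2,b_2)=(q,-\alpha_6-u\gamma).
\]
So $\Sigma$ is the scheme defined in \ref{sigma}, and $H^+$ is smooth at its points. At a point of $\Sigma'$ the surface $\tilde H$ has the equation $q+\varepsilon\alpha_6=0$. It is smooth there if $\rk q=2$, and of the required type \type{A_1} or \type{A_3} otherwise. The curve $C_0$ gives a $(-1)$-curve meeting $M'$. By \eqref{num} and Lemma \ref{tails}, $H$ has the prescribed graph.

\emph{The contraction.} This graph blows down to a smooth rational $0$-curve. So $H^+$ is fibered in rational curves over a disk, and $\h^1(\OOO_{H^+})=0$. As in the proof of Lemma \ref{coh}, the same holds for $\tilde H$ and for $H$.

The central fiber $F\subset H$ therefore has $\h^0(\OOO_F)=\CC$ and $\h^1(\OOO_F)=0$. It is regularly embedded in $X$. Its normal bundle is an extension of $\OOO_F$ by $\OOO_F$, hence trivial. So the Douady space of $X$ is a smooth surface $Z$ at $[F]$. The map from the universal family to $X$ is an isomorphism on $F$ and on its normal bundle. It is therefore an isomorphism near $F$. This gives the $\QQ$-conic bundle $X\to Z$.

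By Theorem \ref{tech}, a general member of $|\OOO_X|_C$ has the prescribed graph as well.
\end{proof}

This completes the proof of Theorem \ref{main}. The two corollaries are read off from the list.

\begin{example}\label{ex}
We add one term to an example of \cite[\S8]{MP16}. Let $\CC^*$ act on $(\CC^4\setminus0)\times\CC^2$, with coordinates $(y_1,y_2,y_4,x;e,u)$, by the weights $(1,1,2,4;-1,0)$. In the quotient define $X$ by
\[
y_2^2+xe^2+2y_1y_4e+y_1^2u+y_4u^2=0,\qquad y_4^2+y_1^3y_2=xu .
\]
Then $-K_X=\OOO(1)$. The invariants $u$, $z=y_1e$, $v=y_2e$ and $w=y_4e^2+zu$ map $X$ birationally onto
\[
Z=\{w^2+uv^2+z^3v+wu^3-zu^4=0\}.
\]
The reduced fiber over the origin is the irreducible curve $C=\{y_2=y_4=e=u=0\}$.

In the chart $y_1=1$, the threefold $X$ is smooth along $C$, with coordinates $x,y_4,z$. So $H$ is normal. In the chart $x=1$, with $y_3=e$, we find the \type{(IIA)} point
\[
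\{y_2^2+(y_3+y_1y_4)^2+y_1^5y_2+y_4(y_4^2+y_1^3y_2)^2=0\}/\muu_4(1,1,3,2).
\]
Consider a general section $z=\lambda u+\cdots$ of $Z$. For the weights $(2,4,5)$ of $(u,v,w)$, its leading part is $w^2+uv^2+\lambda^3u^3v-\lambda u^5$. Thus $f(H)$ is of type \type{D_6}.
\end{example}

\begin{remark}
In \cite[\S8]{MP16}, the two \type{A_1}-points of $\lozenge_2$ are obtained by taking one coefficient of $\beta$ general. When $\alpha_6|_{y_2=0}$ is a square, that is, when $\delta=0$ and $\epsilon^2=4c$ in the notation used there, the two points coincide for every value of that coefficient. This is the case of non-reduced $\Lambda$, and it accounts for the additional graphs in Corollary \ref{cor-irr}.
\end{remark}

\begin{thebibliography}{MP24}

\bibitem[CH]{CH} J.~A. Chen and C.~D. Hacon, \emph{Factoring 3-fold flips and divisorial contractions to curves}, J. Reine Angew. Math. \textbf{657} (2011), 173--197.

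\bibitem[CM]{CM} C.~Curto and D.~R. Morrison, \emph{Threefold flops via matrix factorization}, J. Algebraic Geom. \textbf{22} (2013), 599--627.

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Mo]{Mo} S.~Mori, \emph{Flip theorem and the existence of minimal models for 3-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[MP08]{MP08} S.~Mori and Yu.~Prokhorov, \emph{On $\QQ$-conic bundles}, I, II, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369, 955--971.

\bibitem[MP16]{MP16} S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal contractions of type (IIA), I}, Izv. Math. \textbf{80} (2016), 884--909; arXiv:1601.07671.

\bibitem[MP18]{MP18} S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal contractions of type (IIA), II}, arXiv:1707.05047.

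\bibitem[MP21]{MP21} S.~Mori and Yu.~Prokhorov, \emph{General elephants for threefold extremal contractions with one-dimensional fibers: exceptional case}, Sb. Math. \textbf{212} (2021); arXiv:2002.10693.

\bibitem[MP24]{MP24} S.~Mori and Yu.~Prokhorov, \emph{Toward the classification of threefold extremal contractions with one-dimensional fibers}, arXiv:2410.03165.

\bibitem[Na]{Na} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem[Re]{Re} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\end{thebibliography}

\end{document}
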